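\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\pa{\partial}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cW{\mathcal{W}}
\def\cl{\mathrm{cl}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\bf\Large Generalization of Bohmian Mechanics with the Exact Born Rule and a State-Independent Classical Limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We construct a deterministic generalization of de Broglie-Bohm (dBB) mechanics whose trajectories are continuous, have exactly the distribution $|\Psi|^2$ at all times, and become classical when $\hbar\to0$. The classical limit requires no environment and no semiclassical form of the wavefunction, so that it holds for stationary bound states and beyond caustics. The configuration is attached to a guiding centre in phase space, whose initial position and momentum can be chosen freely, and the Heisenberg uncertainty relations are satisfied. For a class of potentials which includes lattice field theories, we prove that the expected maximal deviation of each coordinate from a classical trajectory during a time $T$ is at most $3\sqrt{\hbar/\Lambda}\,e^{\Lambda T}$, where $\Lambda$ is a classical frequency. This bound is uniform in the state and in the number of degrees of freedom, and no theory which obeys the Born rule can improve the power of $\hbar$. A local version covers Coulomb forces and kinetic metrics of any signature. We obtain Kepler orbits from hydrogen eigenstates and recollapsing universes from real Wheeler-DeWitt wavefunctions. We also show that the effective action equations, recently proposed for the same purpose, cannot reproduce the Born rule.
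\end{abstract}

\newpage
\section{Introduction}

A quantum theory of the universe cannot rely on an outside observer, and for this reason the de Broglie-Bohm (dBB) formulation of quantum mechanics (QM) \cite{bohm} is attractive in quantum gravity (QG). Its agreement with experiment rests on equivariance: a configuration which is distributed as $|\Psi|^2$ at one time has this distribution at all times. However, the dBB trajectories of a closed system need not become classical when $\hbar\to0$. A real stationary state gives no motion at all, however high its energy, as Einstein objected in 1953 \cite{ein}. Convergence to classical trajectories has been proved for semiclassical wave packets \cite{dr} and for WKB states before the first caustic, and it generally fails after the caustic \cite{fkms}. Decoherence can help an open system \cite{app2}, but the universe has no environment.

Mikovi\'c \cite{mik} proposed to replace the dBB equations of motion (EOM) by the EOM of an effective action (EA), defined for a given wavefunction of the universe (WFU) by the path integral of piecewise flat quantum gravity (PFQG). His aims were to have free initial positions and momenta, to respect the Heisenberg uncertainty relations (HUR), to obtain classical trajectories for bound states and to include fields. The classical limit in \cite{mik} is a formal expansion in $\hbar$, and equivariance is not established there. We will see that it fails.

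Other modifications achieve a part of this programme. Roy and Singh \cite{rs} reproduce both the position and the momentum distribution, and Deotto and Ghirardi \cite{dg} describe many equivariant guidance laws, but neither work gives a classical limit for general states. Poirier \cite{poi} obtains moving trajectories for one-dimensional stationary states by splitting the wavefunction into two waves. The closest to our work is the theory of Garc\'ia de Polavieja \cite{pol}, in which a phase-space point follows the current of the Husimi function, see also \cite{srv,va,gw}. Appleby \cite{app1} argued that this gives the correct classical limit for an isolated particle. However, the position then has a smeared distribution instead of $|\Psi|^2$.

On the rigorous side, Golse and Paul \cite{gp} and Cotler and Hern\'andez \cite{ch} proved Wasserstein bounds of order $\sqrt\hbar$ between the quantum and the classical evolution. These compare distributions at a single time and do not provide trajectories. The bound of \cite{ch} for arbitrary states has dimension-dependent constants, and their dimension-free bound is for mixtures of coherent states.

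In this paper we show that the exact Born rule and a classical limit for general states can hold in the same deterministic theory. As far as we know, this has not been done before. Following \cite{pol}, we let a point $z=(q,p)$ move with a Husimi-type current, but we use a compactly supported window. We call $z$ the guiding centre. The new ingredient is the actual configuration $X$, which moves inside the window in such a way that the smearing is undone exactly.

In section 2 we describe two obstructions which any such theory has to face. In section 3 we define the dynamics and prove its global existence and equivariance (Theorem \ref{t1}). In section 4 we prove the classical limit (Theorems \ref{t2} and \ref{t3}). In section 5 we treat the hydrogen atom, and in section 6 fields, fermions and a WFU. Section 7 contains our conclusions. The auxiliary lemmas are proved in the appendices A to D.

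\section{de Broglie-Bohm and effective action trajectories}

Consider the oscillator $H=\frac12(p^2+x^2)$. Its action is quadratic, so that the Schwinger-Dyson equation is linear. Inside the time interval the EA EOM is therefore $\ddot q=-q$, whatever the initial wavefunction, which enters only through boundary terms.

\begin{proposition}\label{p1}
Let $\Psi$ be the first excited state of the oscillator. Let $X(t)$ be a measurable random process which has the density $|\Psi|^2$ at every time, and let $q^\cl(t)$ be any random solution of $\ddot q=-q$ on the same probability space. Then
\be \frac1{2\pi}\int_0^{2\pi}\E\,|X(t)-q^\cl(t)|\,dt\ \ge\ \frac{\sqrt\hbar}{60}\,.\label{low}\ee
\end{proposition}

\begin{proof}
Since $|\Psi|^2=2\pi^{-1/2}\hbar^{-3/2}x^2e^{-x^2/\hbar}$, we have
\[ \E\cos\xi X(t)=(1-\hbar\xi^2/2)\,e^{-\hbar\xi^2/4}\,. \]
For $\xi=\sqrt{6/\hbar}$ this equals $-2e^{-3/2}<-0.446$. For $q^\cl=r\cos(t+\theta)$ the time average of $\cos\xi q^\cl$ is the Bessel function $J_0(\xi r)$, which is always larger than $-0.403$. The function $\cos\xi x$ has the Lipschitz constant $\xi$, so that the left side of (\ref{low}) is at least $0.043/\xi>\sqrt\hbar/60$.
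\end{proof}

By taking $X=q^\cl$ we see that no distribution of initial data makes the EA trajectories obey the Born rule. In particular, the distribution $|\Psi(q)|^2|\Phi(p)|^2$ used in \cite{mik}, where $\Phi$ is the momentum wavefunction, is not equivariant. We also see that a theory which obeys the Born rule cannot approach classical mechanics faster than $\sqrt\hbar$, uniformly in the state.

The second obstruction comes from the nodes, by the argument of \cite{bdgpz}. Let $\Psi$ be a real oscillator eigenfunction and let $X(t)$ be absolutely continuous, with the density $\Psi^2$. For every $\epsilon>0$ the expected total variation of $\log(\Psi^2(X)+\epsilon)$ on $[0,T]$ is at most
\[ 2\sqrt T\,\|\Psi'\|\,\Big(\E\int_0^T\dot X^2dt\Big)^{1/2}\,. \]
Hence a process with finite mean kinetic energy never reaches a node. Since a classical orbit has to cross the nodes, we must allow the velocity of $X$ to be unbounded.

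\section{Guiding-centre mechanics}

We consider Hamiltonians on $\R^n$ of the form
\be \hat H=\tfrac12\,\hat p_j\,G^{jk}(x)\,\hat p_k+V(x)+V_s(x)\,,\qquad \hat p_j=-i\hbar\pa_j\,,\label{ham}\ee
with summation over repeated indices. Here $G$ is a smooth real symmetric matrix of any signature and $V$ is smooth and real. The real function $V_s\in L^2_{\rm loc}$ contains the singular part of the potential, if there is one. For particles we use mass-weighted coordinates, so that $G=1$. The norm $\|\cdot\|$ of a function is its $L^2$ norm.

We call a solution of $i\hbar\pa_t\Psi=\hat H\Psi$ with $\|\Psi(t)\|=1$ {\it admissible} if
\begin{itemize}
\item[(A1)] $\Psi$ and $\pa_t\Psi$ are locally Lipschitz in $(t,x)$;
\item[(A2)] $\Psi(t,x)\ne0$ for almost every (a.e.) $(t,x)$;
\item[(A3)] $\|(1+|x|)^{-1}G\nabla\Psi(t)\|$ is locally integrable in $t$.
\end{itemize}
These conditions are qualitative, and none of our bounds depends on the size of the derivatives of $\Psi$. The next lemma is proved in the appendix A.

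\begin{lemma}\label{l1}
Let $G=1$. A normalized solution is admissible if
(a) $V_s=0$, $V$ is bounded below and $\Psi(0)$ is in the domain of every power of $\hat H$, or if
(b) $V+V_s$ is the Coulomb potential of finitely many charges in $\R^3$ and $\Psi(0)$ is a finite sum of eigenfunctions.
\end{lemma}

Fix a smooth even function $g_1$ which is positive on $(-1,1)$ and zero elsewhere, with $\|g_1\|=1$ and $c=\|g_1'\|\le2$. Such a function is obtained by smoothing $\cos(\pi y/2)$, for which $c=\pi/2$. Given a length $\sigma>0$, the window and its cube are
\be g(y)=\prod_{j=1}^n\sigma^{-1/2}g_1(y_j/\sigma)\,,\qquad \cC=(-\sigma,\sigma)^n\,.\ee
For a smooth function $w$ which vanishes outside $\cC$ let
\be W_w\alpha(q,p)=(2\pi\hbar)^{-n/2}\int w(y)\,\alpha(q+y)\,e^{-ip\cdot y/\hbar}\,dy\,.\ee
The Plancherel theorem and an integration by parts give
\be \int|W_w\alpha|^2dp=\int|w(x-q)\alpha(x)|^2dx\,,\qquad \|W_w\alpha\|=\|w\|\,\|\alpha\|\,,\label{pl}\ee
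\be W_w(\hat p_j\alpha)=p_j\,W_w\alpha+i\hbar\,W_{\pa_jw}\alpha\,.\label{ibp}\ee

We now define
\be F=W_g\Psi\,,\qquad \rho=|F|^2\,,\qquad \mu(t,q)=\int\rho\,dp\,,\ee
and on the open set $\Omega$ of the points $(t,q,p,x)$ with $\mu(t,q)>0$,
\be \kappa(t,q,x)=\frac{g^2(x-q)\,|\Psi(t,x)|^2}{\mu(t,q)}\,,\qquad f=\rho\,\kappa\,.\label{dens}\ee
By (\ref{pl}), $\kappa$ is a probability density in $x$, and
\be \int f\,dx=\rho\,,\qquad \int f\,dq\,dp=|\Psi(t,x)|^2\,.\label{marg}\ee
Note that for a given $q$ the variables $x$ and $p$ are independent. Their distribution is the product distribution of \cite{mik}, taken for the windowed wavefunction $g(x-q)\Psi(x)$. When $\mu>0$, the function $F$ is analytic in $p$ and not identically zero, so that $\rho>0$ for a.e. $p$. In this sense the initial momentum is free.

In order to find a current for $f$ we need a right inverse of the divergence. We use the operator of Bogovskii \cite{bog},
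\be (\cB S)(x)=\int S(x-u)\,u\int_0^\infty\beta(x+ru)\,(1+r)^{n-1}dr\,du\,,\label{bog}\ee
where $\beta\ge0$ is smooth, has compact support and $\int\beta=1$. The following properties are checked in the appendix B.

\begin{lemma}\label{l2}
Let $S\in L^1\cap L^\infty$ have a finite first moment and $\int S=0$. Then ${\rm div}\,\cB S=S$, the support of $\cB S$ lies in the closed convex hull of the supports of $S$ and $\beta$, and
\[ \int|\cB S|\le\iint|S(x)|\,\beta(x')\,|x'-x|\,dx\,dx'\,. \]
On each ball, $\cB S$ is bounded by a constant times the $L^1\cap L^\infty$ norm of $S$, and $\nabla\cB S$ by a constant times the $L^1\cap L^\infty$ norms of $S$ and $\nabla S$.
\end{lemma}

For a kernel $R(x,x')$ and a function $A(x)$ we write
\begin{align}
\cW[R](q,p)&=(2\pi\hbar)^{-n}\iint g(x-q)\,g(x'-q)\,R(x,x')\,e^{-ip\cdot(x-x')/\hbar}dx\,dx'\,,\\
\bar A(x,x')&=\int_0^1A(sx+(1-s)x')\,ds\,.
\end{align}
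Let $\pi_j=\hat p_j\Psi$ and $u^j=G^{jk}\pi_k$. The current $J=(J_q,J_p)$ of the guiding centre is
\begin{align}
J_q^j&={\rm Re}\,(F^*\,W_gu^j)\,,\label{jq}\\
J_{p,l}&=-\cW\Big[\tfrac12\,\overline{\pa_lG^{jk}}\,\pi_j(x)\pi_k^*(x')+\overline{\pa_lV}\,\Psi(x)\Psi^*(x')\Big]-(\cB S_0)_l\,,\label{jp}
\end{align}
where
\[ S_0=\frac2\hbar\,{\rm Im}\,\big(F^*\,W_g(V_s\Psi)\big) \]
and $\cB$ acts on the variable $p$, with a fixed $\beta$. The kernel in (\ref{jp}) is hermitian, so that $J_p$ is real. Also $\int S_0\,dp=0$, because $V_s$ is real. The current of the configuration is
\be J_x=-\cB\big(\rho\,\pa_t\kappa+J_q\cdot\nabla_q\kappa\big)\,,\label{jx}\ee
where now $\cB$ acts on the variable $x$, with $\beta=g^2(\,\cdot-q)$. The argument has zero integral since $\int\kappa\,dx=1$. Transporting a density by inverting the divergence is an idea of Moser \cite{mos}.

Our EOM are
\be \dot q=\frac{J_q}{\rho}\,,\qquad \dot p=\frac{J_p}{\rho}\,,\qquad \dot X=\frac{J_x}{\rho\,\kappa}\,,\label{eom}\ee
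where the last expression is evaluated at $x=X$. More precisely, a trajectory is an integral curve of the vector field
\be b=(f,\ \kappa J_q,\ \kappa J_p,\ J_x)\label{b}\ee
in the space of $(t,q,p,x)$. This agrees with (\ref{eom}) when $f>0$, and it remains meaningful at a node. The field $b$ is locally Lipschitz on $\Omega$, see the appendix D, so that exactly one integral curve passes through each point.

\begin{theorem}\label{t1}
Let $\Psi$ be admissible and let the initial point $(z(0),X(0))$ have the density $f(0,\cdot)$. With probability one its integral curve is the graph of a locally absolutely continuous path $(z(t),X(t))$, which is defined for all $t\ge0$ and solves (\ref{eom}) for a.e. $t$. Furthermore:
\begin{itemize}
\item[(i)] For every $t$ the point $(z(t),X(t))$ has the density $f(t,\cdot)$. In particular, $X(t)$ has the density $|\Psi(t)|^2$.
\item[(ii)] With probability one, $|X_j(t)-q_j(t)|<\sigma$ for all $j$ and $t$.
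\item[(iii)] If $\nabla\Psi(t)\in L^2$, then $(\Delta p_j)^2=(\Delta\hat p_j)^2+(c\hbar/\sigma)^2$, so that $X$ and $p$ obey the HUR. There is also a function $P(t)$ of $p(t)$ which has exactly the density $|\Phi(t)|^2$ and satisfies $\E|P-p|^2\le n(c\hbar/\sigma)^2$.
\end{itemize}
\end{theorem}

The proof uses a general fact about currents, which is proved in the appendix C. It is related to the existence theorems of \cite{bdgpz,tt}, but here the trajectories are allowed to pass through the zeros of the density.

\begin{lemma}\label{l3}
Let $b=(f,K)$ be a locally Lipschitz divergence-free vector field on an open set $\Omega\subset\R_t\times\R^m_y$. Assume that $f\ge0$, that $\int f\,dy=1$ for every $t$, and that $K=0$ a.e. on $\{f=0\}$. Let $\Theta(\tau)$, $0\le\tau<\tau_+$, be the maximal integral curve from the point $(0,y)$, where $y$ is random with the density $f(0,\cdot)$.
\begin{itemize}
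\item[(a)] For every Borel function $\phi\ge0$ we have $\E\int_0^{\tau_+}\phi(\Theta(\tau))\,d\tau\le\int_\Omega\phi$.
\item[(b)] Suppose that, almost surely and for every $T$, the part of the curve with $t\le T$ lies in a compact subset of $\Omega$. Then the curve is almost surely the graph of a locally absolutely continuous path $Y(t)$, $t\ge0$, with $\dot Y=K/f$ for a.e. $t$, and $Y(t)$ has the density $f(t,\cdot)$ for every $t$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
{\it The continuity equation.} Let $R=\Psi(x)\Psi^*(x')$, so that $\rho=\cW[R]$. The Schr\"odinger equation and the symmetry of $G$ give, in the sense of distributions,
\begin{align*}
\pa_tR={}&-\tfrac12(\pa_j+\pa_j')\big[u^j(x)\Psi^*(x')+\Psi(x)u^{j*}(x')\big]\\
&-\frac i{2\hbar}\big[G^{jk}(x)-G^{jk}(x')\big]\pi_j(x)\pi_k^*(x')\\
&-\frac i\hbar\big[V(x)-V(x')+V_s(x)-V_s(x')\big]R\,.
\end{align*}
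We write $A(x)-A(x')=(x-x')_l\,\overline{\pa_lA}$ for $A=G^{jk}$ and $A=V$, and use the rules
\[ \cW[(\pa_j+\pa_j')R']=\pa_{q_j}\cW[R']\,,\qquad \cW[(x-x')_lR']=i\hbar\,\pa_{p_l}\cW[R']\,, \]
valid for any kernel $R'$. The $V_s$ term contributes $S_0={\rm div}_p\,\cB S_0$. Hence
\be \pa_t\rho+{\rm div}_z\,J=0\,.\label{cont}\ee

{\it The guiding centre.} We apply Lemma \ref{l3} to $(\rho,J)$ on $\R^{1+2n}$. This field is locally Lipschitz, and $\int|J_p|\,dp$ is locally bounded in $(t,q)$, see the appendix D. Where $\mu>0$ we have $\rho>0$ a.e. Where $\mu=0$ the wavefunction vanishes on $q+\cC$, and then $\rho=0$ and $J=0$. So the hypotheses of the lemma hold.

By (\ref{pl}) and the Cauchy-Schwarz inequality,
\[ \int\frac{|J_q|}{1+|q|}\,dz\le(1+\sigma\sqrt n)\,\big\|(1+|x|)^{-1}u\big\|\,. \]
The part (a) of the lemma and (A3) then imply that $\log(1+|q|)$ almost surely has a finite variation on the part of the curve with $t\le T$. Hence $q$ is bounded there. Applying (a) to $|J_p|$ on the sets $\{0\le t\le T,\ |q|\le N\}$, $N=1,2,...$, shows that $p$ is bounded as well. The part (b) now gives a global path $z(t)$. By uniqueness, a non-constant integral curve never meets a zero of the field, so that $\mu(t,q(t))>0$ for all $t$.

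{\it The configuration.} By (\ref{cont}), (\ref{jx}) and Lemma \ref{l2},
\[ {\rm div}\,b=\kappa\,(\pa_t\rho+{\rm div}_zJ)+\rho\,\pa_t\kappa+J_q\cdot\nabla_q\kappa+{\rm div}_xJ_x=0\,. \]
The support property of $\cB$ and continuity imply that $b=0$ when $x-q\notin\cC$. Hence a curve which starts with $f>0$ always has $x-q\in\cC$, which is (ii). Where $x-q\in\cC$ we have $f>0$ a.e., by (A2). So the hypotheses of Lemma \ref{l3} hold for $b$.

The $(t,z)$ components of $b$ are $\kappa\,(\rho,J)$. The projection of an integral curve of $b$ is therefore a reparametrized part of the guiding-centre curve from $z(0)$, and $z(0)$ has the density $\rho$. For $t\le T$ this projection almost surely stays in a compact set on which $\mu>0$. Together with (ii), this is the condition in the part (b) of the lemma. We obtain the global path, and (i) follows from (\ref{marg}).

{\it The momentum.} By the Plancherel theorem in $q$, the density of $p$ is the convolution of $|\Phi|^2$ with the momentum density of $g$. The latter has zero mean and the variance $\hbar^2\|\pa_jg\|^2=(c\hbar/\sigma)^2$ in each coordinate. This gives the formula for $\Delta p_j$. It also gives a coupling of the density of $p$ with $|\Phi|^2$ whose mean square distance is $n(c\hbar/\sigma)^2$. By Brenier's theorem \cite{bre}, the optimal coupling of two densities with finite second moments is given by a map, and we take $P$ to be the image of $p$ under this map.
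\end{proof}

Note that the EOM (\ref{eom}) depend only on the values of $\Psi(t)$ in the cube $q+\cC$, and that they are unchanged when $\Psi$ is multiplied by a constant. Hence a branch of the wavefunction whose support stays away from this cube has no effect on the motion. Together with (i), this is what the usual dBB account of a measurement requires.

\section{The classical limit}

Let $z^\cl(t)=(q^\cl(t),p^\cl(t))$ be the solution of the Hamilton equations for
\[ H(q,p)=\tfrac12G^{jk}(q)p_jp_k+V(q)+V_s(q) \]
with the initial value $z^\cl(0)=z(0)$. We denote the Hamiltonian vector field by $v_H$. By Theorem \ref{t1}, for every Borel set $D$ in phase space on which $v_H$ is defined,
\be \E\int_0^T|\dot z-v_H(z)|\,1_D(z)\,dt\le\int_0^T\!\!\int_D|J-\rho\,v_H|\,dz\,dt\,,\label{key}\ee
and the same holds for each component. It is therefore enough to estimate the current in $L^1$, where the zeros of $\rho$ are harmless.

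We first give a global bound. Let $V_s=0$, let $G$ be a constant diagonal matrix with the entries $\pm1$, and assume that
\be \pa_j\pa_kV(x)=\int e^{i\xi\cdot x}\,d\nu_{jk}(\xi)\,,\qquad \max_j\sum_k\|\nu_{jk}\|\le\Lambda^2\,,\label{hyp}\ee
where $\Lambda>0$, the $\nu_{jk}$ are complex measures and $\|\nu_{jk}\|$ is the total variation. This condition is somewhat stronger than a bounded Hessian. It allows any quadratic potential plus smooth periodic or Schwartz interactions.

\begin{theorem}\label{t2}
Under these assumptions, for every admissible $\Psi$, every $j$ and every $T$,
\be \E\sup_{t\le T}|X_j-q_j^\cl|+\frac1\Lambda\,\E\sup_{t\le T}|p_j-p_j^\cl|\le\Big(\sigma+\frac{c\hbar}{\Lambda\sigma}\Big)e^{\Lambda T}\,.\label{main}\ee
For $\sigma=\sqrt{\hbar/\Lambda}$ the right side is at most $3\sqrt{\hbar/\Lambda}\,e^{\Lambda T}$.
\end{theorem}

\begin{proof}
From (\ref{ibp}) and (\ref{jq}) we have
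\[ J_q^j-\rho\,\frac{\pa H}{\pa p_j}=\pm{\rm Re}\,(i\hbar\,F^*W_{\pa_jg}\Psi)\,, \]
and by (\ref{pl}) its $L^1$ norm is at most $c\hbar/\sigma$.

For the force we put $x=q+y$, $x'=q+y'$ and $\eta=sy+(1-s)y'$. Then (\ref{hyp}) gives
\[ \overline{\pa_jV}(x,x')-\pa_jV(q)=\sum_k\int d\nu_{jk}(\xi)\,e^{i\xi\cdot q}\int_0^1\!\!\int_0^1\eta_k\,e^{i\lambda\xi\cdot\eta}\,d\lambda\,ds\,. \]
For fixed $k,\xi,\lambda,s$ the function $g(y)g(y')\,\eta_k\,e^{i\lambda\xi\cdot\eta}$ is a convex combination of two products $w(y)\tilde w^*(y')$, each with $\|w\|\,\|\tilde w\|=\|y_kg\|\le\sigma$. Such a product contributes $W_w\Psi\,(W_{\tilde w}\Psi)^*$ to the current, and this has $L^1$ norm at most $\sigma$. Hence
\[ \int|J_{p,j}+\rho\,\pa_jV|\,dz\le\Lambda^2\sigma\,. \]

Let
\[ d_q(t)=\max_j\E\sup_{t'\le t}|q_j-q_j^\cl|\,,\qquad d_p(t)=\max_j\E\sup_{t'\le t}|p_j-p_j^\cl|\,. \]
These are finite, by (\ref{key}) and the Gronwall inequality applied to each path. Since
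\[ |\pa_jV(q)-\pa_jV(q^\cl)|\le\sum_k\|\nu_{jk}\|\,|q_k-q_k^\cl|\,, \]
we obtain
\[ d_q(t)\le\int_0^td_p\,dt'+\frac{c\hbar}\sigma\,t\,,\qquad d_p(t)\le\Lambda^2\int_0^td_q\,dt'+\Lambda^2\sigma\,t\,. \]
The Gronwall inequality gives
\[ d_q+\frac{d_p}\Lambda\le\Big(\sigma+\frac{c\hbar}{\Lambda\sigma}\Big)(e^{\Lambda t}-1)\,. \]
Adding $|X_j-q_j|<\sigma$ proves (\ref{main}).
\end{proof}

The bound (\ref{main}) contains neither $\Psi$ nor $n$. The state may depend on $\hbar$ in any way, and the bound tends to zero for times up to $\gamma\Lambda^{-1}\log(1/\hbar)$ with any $\gamma<1/2$. The oscillator satisfies (\ref{hyp}) with $\Lambda=1$, so that by Proposition \ref{p1} the order $\sqrt\hbar$ is optimal.

For a general Hamiltonian (\ref{ham}) we have a local result. Let $\cK$ be a compact set in phase space and $\eta_0>0$. Let $\mathcal N$ be the open $3\eta_0$-neighbourhood of the $q$-projection of $\cK$, and assume that $V_s=0$ on $\mathcal N$.

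\begin{theorem}\label{t3}
Let $\hbar\le\sigma\le\min(1,\eta_0/\sqrt n)$. For every admissible $\Psi$ and every $0<\eta\le\eta_0$,
\be {\rm Prob}\Big(z^\cl([0,T])\subset\cK\ \text{ and }\ \sup_{t\le T}|z-z^\cl|\ge\eta\Big)\le\frac C\eta\Big(\sigma+\frac\hbar\sigma\Big)\,.\label{loc}\ee
The constant $C$ depends only on $n$, $T$, $\cK$, $\eta_0$ and the restrictions of $G$ and $V$ to $\mathcal N$. Moreover $|X-q|<\sigma\sqrt n$ at all times.
\end{theorem}

\begin{proof}
Let $\varepsilon=\sigma+\hbar/\sigma\le2$ and let $D$ be the closed $\eta_0$-neighbourhood of $\cK$. On $D$ we have $\cB S_0=0$, and $J$ involves $G$ and $V$ only within the distance $2\eta_0$ from the projection of $\cK$. We can therefore multiply $G$ and $V$ by a fixed cutoff function supported in $\mathcal N$. Each coefficient in (\ref{jq}) and (\ref{jp}) then has the form $A(x)=\int e^{i\xi\cdot x}\hat A(\xi)\,d\xi$ with a Schwartz function $\hat A$. With $g_\xi(y)=e^{i\xi\cdot y}g(y)$ we have
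\begin{align}
W_g(A\alpha)&=\int d\xi\,\hat A(\xi)\,e^{i\xi\cdot q}\,W_{g_\xi}\alpha\,,\label{f1}\\
\cW[\bar A\,\alpha(x)\tilde\alpha^*(x')]&=\int d\xi\,\hat A(\xi)\,e^{i\xi\cdot q}\int_0^1W_{g_{s\xi}}\alpha\,\big(W_{g_{(s-1)\xi}}\tilde\alpha\big)^*ds\,.\label{f2}
\end{align}
Since $g_1$ is even, $\|g_\xi-g\|\le\|(\xi\cdot y)g\|\le\sigma|\xi|$. Also $\|\pa_jg_\xi\|\le c/\sigma+|\xi|$. Hence (\ref{pl}) and (\ref{ibp}) give
\be \|W_{g_\xi}\Psi-F\|_{L^2(D)}+\|W_{g_\xi}\pi_j-p_jF\|_{L^2(D)}\le C\varepsilon\,(1+|\xi|)\,.\label{sym}\ee

We insert (\ref{sym}) into (\ref{f1}) and (\ref{f2}). The leading terms of $J$ add up to $\rho\,v_H$. By the Cauchy-Schwarz inequality, the $L^1(D)$ norm of each remainder is at most $C\varepsilon\int|\hat A|(1+|\xi|)^2d\xi$. Thus $\int_D|J-\rho\,v_H|\,dz\le C\varepsilon$ at every time.

Suppose that $z^\cl([0,T])\subset\cK$. Up to the first time at which $|z-z^\cl|=\eta$, the segment between $z$ and $z^\cl$ lies in $D$. If $L$ bounds the derivative of $v_H$ on $D$, then up to this time
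\[ |z-z^\cl|\le e^{LT}\int_0^T|\dot z-v_H(z)|\,1_D(z)\,dt\,. \]
The Markov inequality and (\ref{key}) now give (\ref{loc}). The last statement is Theorem \ref{t1}(ii).
\end{proof}

\section{Bound states}

The example used in \cite{mik} against the dBB EOM is the hydrogen atom, $\hat H=\frac12\hat p^2-1/|x|$. We take $\sigma=\sqrt\hbar$ and split the potential so that $V_s$ is supported in $|x|\le\sigma$.

\begin{corollary}\label{c1}
Let $\Psi_\hbar$ be normalized eigenfunctions of $\hat H$ and $\hat L^2$ whose eigenvalues $E_\hbar$ and $\ell_\hbar^2$ tend to $E<0$ and $\ell^2>0$ when $\hbar\to0$. Then for every $T$
\[ \sup_{t\le T}|X(t)-q^\cl(t)|\to0 \]
in probability. The energy and the squared angular momentum of the Kepler orbit $q^\cl$ tend in probability to $E$ and $\ell^2$.
\end{corollary}

\begin{proof}
The states are admissible by Lemma \ref{l1}. The standard hydrogen expectation values give
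\[ \langle\hat p^2\rangle=2|E_\hbar|\,,\qquad\langle|x|\rangle\le\frac3{4|E_\hbar|}\,,\qquad \ell_\hbar^2\,\langle|x|^{-2}\rangle\le\langle\hat p^2\rangle\,. \]
By Theorem \ref{t1}, for every $\delta>0$ there is then a compact set $D\subset(\R^3\setminus\{0\})\times\R^3$ which contains $z(0)$ with probability at least $1-\delta$, for all small $\hbar$.

Let $\hat A$ be $\hat H$ or $\hat L^2$, and let $A(z)$ be the corresponding classical function. We use (\ref{f1}) for the coefficients of $\hat A$, apply (\ref{ibp}) twice and note that $\hbar^2\|\pa_j\pa_kg_\xi\|\le C\hbar(1+|\xi|)^2$. As in the derivation of (\ref{sym}), this gives
\[ \|W_g(\hat A\Psi_\hbar)-AF\|_{L^2(D)}\le C\sqrt\hbar\,. \]
Since $\Psi_\hbar$ is an eigenfunction and $z(0)$ has the density $|F|^2$, it follows that $H(z(0))\to E$ and $|q(0)\times p(0)|^2\to\ell^2$ in probability.

The set
\[ \cK=\{|H-E|\le|E|/2\,,\ |q\times p|\ge\ell/2\} \]
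is invariant under the Kepler flow. It is compact, since $\ell^2/8\le|q|\le2/|E|$ on it. It contains $z(0)$ with a probability which tends to one, so that Theorem \ref{t3} applies with $\eta_0=\ell^2/32$.
\end{proof}

This includes the real eigenfunctions, for which the dBB electron is at rest. At each value of $\hbar$ the distribution of our electron is exactly the stationary one, $|\Psi_\hbar|^2$.

\section{Fields, fermions and the WFU}

Consider a scalar field on a fixed finite triangulation of space, with the Hamiltonian
\be H=\sum_v\Big(\frac{\pi_v^2}{2w_v}+w_v\,U(\varphi_v)\Big)+\frac12\sum_{\langle vv'\rangle}\lambda_{vv'}(\varphi_v-\varphi_{v'})^2\,,\ee
where $w_v>0$ are the dual volumes, $\lambda_{vv'}\ge0$, and $U$ is smooth and bounded below. In the coordinates $x_v=\sqrt{w_v}\,\varphi_v$ it has the form (\ref{ham}) with $G=1$. Lemma \ref{l1} and Theorem \ref{t1} then give field configurations with the exact Born distribution for a dense set of states, and not only for the vacuum.

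If $U''$ is the Fourier transform of a finite measure $\nu$, as for a free or a sine-Gordon field, then (\ref{hyp}) holds with
\be \Lambda^2=\|\nu\|+\max_v\sum_{v'}\lambda_{vv'}\Big(\frac1{w_v}+\frac1{\sqrt{w_vw_{v'}}}\Big)\,.\ee
This depends on the local geometry but not on the number of vertices. Hence at each vertex the field follows a classical solution with an expected error of at most $3\sqrt{\hbar/(\Lambda w_v)}\,e^{\Lambda T}$, uniformly in the volume and in the state. For a $\varphi^4$ potential one uses Theorem \ref{t3}.

Fermions on a finite triangulation have a finite-dimensional Fock space. As in \cite{sw}, we can assign trajectories only to the bosonic variables. Then $\Psi$ has finitely many components, and $V$ is replaced by $V+\hbar M(x)$, where $M$ is a smooth hermitian matrix. All the products of wavefunctions in section 3 are summed over the components, and the kernel in (\ref{jp}) acquires the term
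\[ \hbar\,\Psi^\dagger(x')\,\overline{\pa_lM}\,\Psi(x)\,. \]
The proof of (\ref{cont}) is unchanged, and by (\ref{f2}) the new term is $O(\hbar)$ in $L^1(D)$. Hence Theorems \ref{t1} and \ref{t3} hold for admissible $\Psi$ in this case as well, with $C$ depending also on $M$.

In gravity the kinetic metric is indefinite, which is why we allowed an arbitrary signature. A closed Friedmann universe with a conformally coupled scalar field and no cosmological constant \cite{hh} is described, in conformal time and suitable units, by
\be H=\tfrac12(p_\chi^2+\chi^2)-\tfrac12(p_a^2+a^2)\,,\ee
where the scale factor $a$ is extended to $\R$. The Wheeler-DeWitt equation $\hat H\Psi=0$ has the normalizable solutions
\[ \Psi=\sum_Nc_N\,\phi_N(a)\,\phi_N(\chi)\,, \]
where $\phi_N$ are the oscillator eigenfunctions and the sum is finite. They are analytic Schwartz functions, and hence admissible. For real $c_N$ the dBB universe is static.

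In our theory $(a,\chi)$ has the same distribution $|\Psi|^2$ at all times. However, Theorem \ref{t2} with $\Lambda=1$ and $\sigma=\sqrt\hbar$ gives
\be \E\sup_{t\le T}|a(t)-a_0\sin(t-t_0)|\le3\sqrt\hbar\,e^T\,,\ee
where $a_0\ge0$ and $t_0$ are determined by the initial guiding centre. Suppose that $\hbar N\to E>0$ uniformly over the terms of the sum. The argument in the proof of Corollary \ref{c1}, applied to the two oscillator energies, then shows that both tend to $E$ in probability. Hence $a_0\to\sqrt{2E}$, and the classical constraint $H=0$ holds in the limit. A static WFU thus guides a universe which expands and recollapses.

\section{Conclusions}

We constructed a deterministic dynamics which has the properties sought in \cite{mik}: free initial positions and momenta, the HUR, classical trajectories for bound states, and field configurations for excited states. It also has the exact Born rule, which the EA EOM cannot have. The classical limit is a bound on whole trajectories, uniform in the state. Under the condition (\ref{hyp}) it is also uniform in the number of degrees of freedom, and its order $\sqrt\hbar$ is optimal. Hence Einstein's objection applies to the particular dBB guidance law, and not to deterministic trajectories with the Born distribution as such.

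The construction has some costs. The window is an additional input of the theory, and a classical limit requires that both $\sigma$ and $\hbar/\sigma$ are small. The velocity of $X$ is in general unbounded and differs from that of the guiding centre, as the argument of section 2 requires. The motion of $X$ inside its cube can couple different coordinates even for a product state. We have not addressed Lorentz covariance or the continuum limit, in which $\Lambda$ diverges.

For the full PFQG theory our result is conditional. Theorems \ref{t1} and \ref{t3} apply if the evolution on a Hamiltonian triangulation is generated by an operator of the form (\ref{ham}) in suitable coordinates, and if the evolved Hartle-Hawking state is admissible. We have not proved these properties, and even the unitarity of that evolution is only conjectured in \cite{mik}.

\appendix
\section{Admissible wavefunctions}

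Here we prove Lemma \ref{l1}. In the case (a), $\Psi$ is smooth by elliptic regularity. In the case (b), Coulomb eigenfunctions are locally Lipschitz by Kato's theorem \cite{kato}. This gives (A1). In both cases $\|\nabla\Psi(t)\|$ is bounded in terms of the conserved energy, which gives (A3).

For (A2) we combine analyticity in time, as in \cite{heg}, with unique continuation. We can assume that $\hat H\ge0$. Then $\Psi(t)/(t-i)$ belongs to the $L^2(\R^n)$-valued Hardy space $H^2$ of the lower half-plane, i.e. its Fourier transform in $t$ is supported on a half-line. By the Fubini theorem, $\Psi(t,x)/(t-i)$ is a scalar $H^2$ function of $t$ for a.e. $x$. Such a function either vanishes a.e. or is non-zero a.e. Let $Z$ be the set of those $x$ for which it vanishes. We have to show that $Z$ is a null set.

We have $1_Z\Psi(t)=0$ for a.e. $t$, and by continuity for all $t$. Fourier inversion gives $1_Z\,\phi(\hat H)\Psi(0)=0$ for every $\phi\in C_c^\infty(\R)$. Choose $\phi$ such that $\phi(\hat H)\Psi(0)\ne0$, and let
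\[ w(s,\cdot)=\cosh\big(s\sqrt{2\hat H}/\hbar\big)\,\phi(\hat H)\Psi(0)\,. \]
Then $w$ vanishes a.e. on $\R\times Z$ and satisfies
\[ (\pa_s^2+\Delta)w=2\hbar^{-2}(V+V_s)\,w\,. \]
The total potential is smooth on a connected open set $O$ of full measure, so that $w$ is smooth on $\R\times O$.

If $Z$ had a positive measure, then $w$ would vanish to infinite order at a density point of $\R\times(Z\cap O)$. Aronszajn's theorem \cite{aro} states that a function which locally satisfies $|\Delta w|\le C(|w|+|\nabla w|)$ on a connected open set, and vanishes to infinite order at one point, is zero. Hence $w=0$, which is a contradiction.

\section{The divergence equation}

Here we prove Lemma \ref{l2}. A change of variables in (\ref{bog}) shows that, for a test vector field $Y$,
\[ \int Y\cdot\cB S=\iint S(x)\,\beta(x')\int_0^1Y\big(x+s(x'-x)\big)\cdot(x'-x)\,ds\,dx\,dx'\,. \]
The support property and the $L^1$ bound follow at once. For $Y=\nabla\phi$ the right side is
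\[ \iint S(x)\beta(x')\,[\phi(x')-\phi(x)]\,dx\,dx'=-\int S\phi\,, \]
so that ${\rm div}\,\cB S=S$.

If $x$ and the support of $\beta$ lie in the ball of radius $r_0$, then only $r\le2r_0/|u|$ contributes to (\ref{bog}). The kernel which multiplies $S(x-u)$ and its $x$-derivatives at fixed $u$ are therefore bounded by $C(1+|u|^{1-n})$. This is the sum of a bounded and an integrable function of $u$, which gives the local bounds.

\section{Integral curves of a current}

Here we prove Lemma \ref{l3}. We write $\Theta(\tau,y)$ for the curve from $(0,y)$, where $f(0,y)>0$. Along it the coordinate $t$ is non-decreasing, and it is strictly increasing at $\tau=0$. Hence the curve never returns to $t=0$, and by uniqueness the locally Lipschitz map $\Theta$ is injective.

The local flow of a Lipschitz divergence-free field preserves the Lebesgue measure. Since it acts on $\Theta$ by translating $\tau$, the Jacobian $|\det D\Theta|$ is a.e. independent of $\tau$. From
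\[ \Theta(\tau,y)=(0,y)+\int_0^\tau b(\Theta(\tau',y))\,d\tau' \]
we see that it equals $f(0,y)+O(\tau)$, locally uniformly in $y$. Therefore it equals $f(0,y)$ a.e., and the area formula gives (a).

Under the assumption of (b), a curve on which $t$ is bounded stays in a compact subset of $\Omega$. It then has $\tau_+=\infty$ and spends an infinite parameter time in this subset. By (a), applied to the indicator functions of a countable compact exhaustion of $\Omega$, this has probability zero. Hence $t\to\infty$ almost surely.

The set $\{f=0,\ K\ne0\}$ is null, so that by (a) the curve almost surely spends zero parameter time in it. The curve never meets a zero of $b$. Thus $dt/d\tau=f>0$ for a.e. $\tau$. A $C^1$ function with this property is strictly increasing and has a locally absolutely continuous inverse. The curve is therefore the graph of a locally absolutely continuous path $Y$, with $\dot Y=K/f$ a.e.

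Replacing $\phi$ by $f\phi$ in (a) gives
\[ \E\int_0^\infty\phi(t,Y(t))\,dt\le\int_\Omega f\phi\,. \]
Hence for a.e. $t$ the law of $Y(t)$ is bounded above by $f(t,y)\,dy$. Both are probability measures, so that they are equal. The paths are continuous, and $f(t,\cdot)$ is continuous in $L^1$ by Scheff\'e's lemma. The equality therefore holds for every $t$.

\section{Regularity of the currents}

Let $(t,q)$ range over a compact set. In $\cW[R]$, and in a product $W_w\alpha\,(W_{\tilde w}\tilde\alpha)^*$, we integrate over $x=q+y$ and $x'=q+y'$. A $q$-derivative then acts only on the windows, a $p$-derivative inserts a factor $-i(x-x')/\hbar$, and a $t$-derivative acts on $\Psi$ or $\nabla\Psi$. By (A1), $\Psi$, $\nabla\Psi$ and their $t$-derivatives are locally bounded. Hence $\rho$, $J_q$ and the first term of (\ref{jp}) are locally Lipschitz.

For the same reason, $S_0$ and its first derivatives in $t$, $q$ and $p$ are finite sums of products of two functions which are bounded in $L^2(dp)\cap L^\infty(dp)$. Here we use $V_s\in L^2_{\rm loc}$. By Lemma \ref{l2} and the linearity of $\cB$, the function $\cB S_0$ is locally Lipschitz in $(t,q,p)$.

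By (\ref{ibp}), $pF$ is bounded in $L^2(dp)$. Hence $\int(1+|p|)|S_0|\,dp$ is bounded, and by Lemma \ref{l2} so is $\int|\cB S_0|\,dp$. For the first term of (\ref{jp}) we cut off $G$ and $V$ outside a large ball and use (\ref{f2}) and (\ref{pl}). Its $L^1(dp)$ norm is then bounded by a finite sum of terms
\[ \int|\hat A|\,d\xi\ \|g(\cdot-q)\alpha\|\,\|g(\cdot-q)\tilde\alpha\|\,, \]
where $\alpha$ and $\tilde\alpha$ are $\Psi$ or $\pi_j$. Thus $\int|J_p|\,dp$ is locally bounded.

Finally, (A1) implies that $\kappa$, $\pa_t\kappa$ and $\nabla_q\kappa$ are locally Lipschitz where $\mu>0$. In the variable $y=x-q$ the argument of $\cB$ in (\ref{jx}) is therefore locally Lipschitz in all the variables and supported in the closure of $\cC$, while $\beta=g^2$ is fixed. By Lemma \ref{l2}, $J_x$ and hence $b$ are locally Lipschitz on $\Omega$.

\end{document}
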